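\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\End}{End}

\begin{document}

\begin{center}
{\bf\Large A short proof that the Blackadar--Handelman theorem\\[3pt]
fails for simple non-unital C*-algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3cm}

\begin{abstract}
Petzka showed that the Blackadar--Handelman theorem does not extend to non-unital C*-algebras. He found a separable, simple, exact C*-algebra without non-zero bounded traces whose multiplier algebra has no properly infinite matrix amplification. He also found a stably commutative example whose multiplier algebra is even stably finite.

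We give a short proof of both results. One Chern class computation produces a Hilbert module whose algebra of adjointable operators is stably finite, and both examples act faithfully and non-degenerately on this module. In particular, the multiplier algebra of our simple example is stably finite as well.
\end{abstract}

\section{Introduction}

Finiteness of a unital C*-algebra is closely tied to the existence of traces. By the theorem of Blackadar and Handelman (\cite{BH}), stable finiteness yields a quasitrace, and by that of Haagerup (\cite{Hp}) this is a trace when the algebra is exact. Does a non-unital exact C*-algebra have a non-zero bounded trace once its multiplier algebra is sufficiently finite?

Petzka answered this in the negative. His main theorem (\cite{Pe1}, Theorem 6.3) provides a separable, simple, exact C*-algebra $B$ without non-zero bounded traces for which no $M_n(\MM(B))$ is properly infinite. He leaves open whether $\MM(B)$ is stably finite, but obtains this stronger property for a non-simple algebra (\cite{Pe1}, Theorem 5.2). The two proofs are separate. The simple example comes from an inductive system of the kind used in \cite{V1} and \cite{R1}. A summability condition keeps the point evaluations rare, and the trivial subbundles at every stage are counted by a combinatorial criterion (\cite{Pe2}, Proposition 3.2) and then estimated from above and from below. The non-simple example rests on the main theorem of \cite{Pe2}, which is proved with Hall's marriage theorem and an auxiliary simple inductive limit of multiplier algebras.

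\medskip

\noindent Here we deduce both results (Theorems \ref{nonsimple} and \ref{simple}) from two observations. First, for a suitable infinite sum $H$ of line bundles, the algebra $\LL(H)$ of adjointable operators is stably finite for a direct reason: the powers of a proper isometry would produce arbitrarily many independent sections over one fixed open set, and a Chern class forbids this. Second, an inductive limit whose connecting maps have the form $f\mapsto f\oplus(\cdots)$ acts on the union of the underlying modules. Its multiplier algebra then embeds unitally into $\LL(H)$, whatever the additional summands are. We are therefore free to choose these summands so that the limit is simple, and no obstruction has to be followed through the connecting maps. Only textbook facts are quoted in the proofs.

\medskip

\noindent The building blocks are not new. Non-trivial fields of Hilbert spaces over infinite-dimensional spaces go back to Dixmier and Douady (\cite{DD}), and stably finite infinite sums of line bundles are due to Petzka (\cite{Pe2}). The use of Chern classes in this subject is due to Villadsen (\cite{V1}). Our connecting maps are those of his algebras of the second type (\cite{V2}), with point evaluations twisted by line bundles over projective spaces, except that we add a zero summand. Bosa and Christensen (\cite{C}, Appendix) showed that one of those algebras fails the corona factorization property. R\o rdam (\cite{R2}) used twisted point evaluations to map a stably commutative algebra into its multiplier algebra. The reduction from an infinite sum of bundles to a finite partial sum also appears there, and more recently in \cite{BR}.

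\section{Preliminaries}\label{preliminaries}

A unital C*-algebra is \emph{finite} if all its isometries are unitary, and \emph{properly infinite} if it contains two isometries with orthogonal ranges. A non-zero algebra cannot be both. A \emph{bounded trace} is a positive linear functional $\tau$ satisfying $\tau(ab)=\tau(ba)$. We follow the terminology of \cite{Pe1}:

\begin{definition}\label{stablyfinite}
A C*-algebra $D$, unital or not, is \emph{stably finite} if $M_n(\MM(D))$ is finite for all $n\geq1$, where $\MM(D)$ denotes the multiplier algebra.
\end{definition}

Let $H$ be a Hilbert C*-module. A $^*$-homomorphism $\pi:D\to\LL(H)$ is \emph{non-degenerate} if $\pi(D)H$ spans a dense subspace of $H$. An injective non-degenerate $\pi$ extends to an injective unital $^*$-homomorphism $\MM(D)\to\LL(H)$ (\cite{L}, Chapter 2).

\medskip

\noindent Vector bundles are complex, of constant rank, and equipped with a Hermitian metric. For a bundle $V$ over a compact metrizable space $X$, we write $\Gamma(V)$ for the Hilbert $C(X)$-module of continuous sections, $\End(V)$ for the C*-algebra of bundle endomorphisms, and $nV$ for the sum of $n$ copies of $V$. The algebra $\End(V)$ is a corner of a matrix algebra over $C(X)$, so it is separable and nuclear. Its irreducible representations are the point evaluations. Hence an element that is non-zero in every fibre is \emph{full}, that is, it lies in no proper closed ideal.

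We use the following facts on Chern classes (\cite{MS}, \S14, together with the K\"unneth formula). The total Chern class $c=1+c_1+c_2+\cdots$ is natural, takes direct sums to products, and equals $1$ on trivial bundles. The class $c_N$ vanishes on bundles of rank less than $N$. Splitting off a trivial summand gives the first statement below.
\begin{itemize}
\item[(C1)] If a bundle $V$ of rank $r$ has $k$ sections that are linearly independent at every point, then $c_N(V)=0$ for all $N>r-k$.
\item[(C2)] The integral cohomology ring of $\CP^{d_1}\times\cdots\times\CP^{d_l}$ is
\[
\ZZ[t_1,\ldots,t_l]/(t_1^{d_1+1},\ldots,t_l^{d_l+1}),
\]
where $1+t_i$ is the total Chern class of the tautological line bundle pulled back from the $i$-th factor.
\end{itemize}

Finally, we recall why the trace of a projection depends only on its rank.

\begin{lemma}\label{rank}
Let $V$ have rank $r\geq1$, let $p\in\End(V)$ be a projection of constant rank $d$, and let $\tau$ be a bounded trace on $\End(V)$. Then $\tau(p)=\frac dr\,\tau(1)$.
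\end{lemma}

\begin{proof}
Each point has an open neighbourhood $U$ over which there are continuous matrix units $(e_{ab})_{a,b=1}^r$ with $p=\sum_{a\leq d}e_{aa}$ and $1=\sum_{a\leq r}e_{aa}$. If $g\in C(X)$ is positive with support in $U$, then $v=g^{1/2}e_{ab}$ extends by zero to an element of $\End(V)$, and $\tau(ge_{aa})=\tau(vv^*)=\tau(v^*v)=\tau(ge_{bb})$. Thus $\tau(gp)=\frac dr\,\tau(g1)$. Now sum over a finite partition of unity.
\end{proof}

\section{A non-simple example}

Both examples are built over the compact, connected, metrizable space
\[
X=\prod_{i=0}^\infty\CP^{4^i}.
\]
Let $L_i$ be the pull-back to $X$ of the tautological line bundle over the $i$-th factor. Define bundles over $X$ by
\[
V_0=X\times\CC,\qquad V_{j+1}=V_j\oplus W_j\oplus W_j,\quad\text{where } W_j=\CC^{3^j}\otimes L_j.
\]
Both $V_j$ and $W_j$ have rank $3^j$. Let $H$ be the Hilbert $C(X)$-module obtained by completing the union of $\Gamma(V_0)\subseteq\Gamma(V_1)\subseteq\cdots$.

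\begin{proposition}\label{module}
The unital C*-algebra $\LL(H)$ is stably finite.
\end{proposition}

\begin{proof}
Suppose that $s\in M_n(\LL(H))=\LL(H^n)$ is a non-unitary isometry. Take $\xi\neq0$ in the range of $1-ss^*$ and put $h=\langle\xi,\xi\rangle\in C(X)$. Since $s^*s=1$ and $s^*\xi=0$,
\[
\langle s^a\xi,s^b\xi\rangle=\delta_{ab}\,h\qquad(a,b\geq0).
\]
After scaling $\xi$, we have $h(y)>1$ for some $y\in X$. By continuity of $h$ and the definition of the product topology, we can choose $m$ so large that
\begin{itemize}
\item[(i)] $h(x)>1$ whenever $x_i=y_i$ for all $i<m$, and
\item[(ii)] $2n3^i\leq4^i$ for all $i\geq m$.
\end{itemize}

Put $k=n3^m+1$. Since $\bigcup_j\Gamma(nV_j)$ is dense in $H^n$, we can approximate $s\xi,\ldots,s^k\xi$ by sections $\eta_1,\ldots,\eta_k\in\Gamma(nV_j)$, for some $j>m$, so closely that
\[
\|\langle\eta_a,\eta_b\rangle-\delta_{ab}\,h\|<1/k\qquad(1\leq a,b\leq k).
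\]
The Gram matrix of $\eta_1(x),\ldots,\eta_k(x)$ is then at distance less than $1$ from $h(x)1_k$, so it is invertible when $h(x)>1$. By (i), these $k$ sections are linearly independent at every point of
\[
Y=\{x\in X:\ x_i=y_i\text{ for }i<m\text{ and for }i\geq j\}\cong\prod_{i=m}^{j-1}\CP^{4^i}.
\]
The number $N=n(3^j-3^m)$ exceeds $n3^j-k$, so $c_N(nV_j|_Y)=0$ by (C1).

On the other hand, $L_i|_Y$ is trivial for $i<m$. With $t_i=c_1(L_i|_Y)$ we therefore have
\[
c(nV_j|_Y)=\prod_{i=m}^{j-1}(1+t_i)^{2n3^i}.
\]
The exponents add up to $N$, so $c_N(nV_j|_Y)=\prod_{i=m}^{j-1}t_i^{2n3^i}$. This is non-zero by (ii) and (C2), a contradiction.
\end{proof}

The next statement covers both examples.

\begin{proposition}\label{limit}
Let $\rho_j:\End(V_j)\to\End(W_j)$, $j\geq0$, be arbitrary $^*$-homomorphisms, and let $D$ be the inductive limit of the system
\[
\varphi_j:\End(V_j)\to\End(V_{j+1}),\qquad\varphi_j(f)=f\oplus\rho_j(f)\oplus0.
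\]
Then $D$ is separable, nuclear, non-unital and stably finite, and every bounded trace on $D$ is zero.
\end{proposition}

\begin{proof}
The maps $\varphi_j$ are injective, so we may identify $\End(V_j)$ with its image $D_j$ in $D$. Separability and nuclearity pass from the $D_j$ to $D$. The units $u_j$ of the $D_j$ form a strictly increasing approximate unit of projections, so $D$ is non-unital.

\smallskip

\emph{Stable finiteness.} Given $f\in\bigcup_jD_j$ and $\xi\in\bigcup_j\Gamma(V_j)$, choose $j$ with $f\in D_j=\End(V_j)$ and $\xi\in\Gamma(V_j)$, and put $\pi(f)\xi=f\xi$. This does not depend on $j$, because $\varphi_j(f)$ agrees with $f$ on $V_j$. Computing at a common stage, we see that $\pi$ is linear and multiplicative, and that
\[
\|\pi(f)\xi\|\leq\|f\|\,\|\xi\|,\qquad\langle\pi(f)\xi,\eta\rangle=\langle\xi,\pi(f^*)\eta\rangle.
\]
So $\pi$ extends to a $^*$-homomorphism $D\to\LL(H)$. It is injective, hence isometric, on each $D_j$, and therefore isometric on $D$. It is non-degenerate because $\pi(u_j)$ is the identity on $\Gamma(V_j)$. Consequently $\MM(D)$ embeds unitally into $\LL(H)$. By Proposition \ref{module}, every isometry in $M_n(\MM(D))$ is unitary.

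\smallskip

\emph{Traces.} Let $\tau$ be a bounded trace on $D$. In $\End(V_{j+1})$ we have $u_j=1\oplus\rho_j(1)\oplus0$. The rank of this projection is at most $2\cdot3^j$, and it is constant since $X$ is connected. Lemma \ref{rank} gives $\tau(u_j)\leq\frac23\tau(u_{j+1})$. Hence $\tau(u_j)\leq(\frac23)^l\|\tau\|$ for every $l$, so $\tau(u_j)=0$. It follows that $\|\tau\|=\lim_j\tau(u_j)=0$.
\end{proof}

\begin{theorem}\label{nonsimple}
There is a separable, nuclear, non-unital, stably finite C*-algebra $A$ that is stably isomorphic to $C(X)$ and on which every bounded trace is zero.
\end{theorem}

\begin{proof}
Let $A$ be the algebra of Proposition \ref{limit} with all $\rho_j=0$. Then $u_0Au_0=\End(V_0)=C(X)$. The projection $u_0$ is full in each $\End(V_j)$, and so in $A$. A separable C*-algebra is stably isomorphic to each of its full corners (\cite{Br}), so $A\otimes\KK\cong C(X)\otimes\KK$.
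\end{proof}

\section{A simple example}

To obtain a simple algebra we take the $\rho_j$ to be twisted point evaluations, as in \cite{V2}.

\begin{theorem}\label{simple}
There is a separable, simple, nuclear (hence exact), non-unital C*-algebra $B$ on which every bounded trace is zero, and for which $M_n(\MM(B))$ is finite for all $n\geq1$. In particular, none of the algebras $M_n(\MM(B))$ is properly infinite.
\end{theorem}

\begin{proof}
Choose a sequence $(z_j)_{j\geq0}$ in $X$ all of whose tails are dense. Identify the fibre of $V_j$ at $z_j$ unitarily with $\CC^{3^j}$, and define
\[
\rho_j(f)=f(z_j)\otimes\mathrm{id}_{L_j}\in\End(\CC^{3^j}\otimes L_j)=\End(W_j).
\]
Let $B=\overline{\bigcup_jD_j}$ be the resulting algebra of Proposition \ref{limit}. Only simplicity remains to be shown.

Let $I$ be a non-zero closed ideal of $B$. Some $I\cap D_i$ contains an element $f\neq0$, since otherwise the quotient map would be isometric on every $D_i$, and so on $B$. Choose $j\geq i$ with $f(z_j)\neq0$. The image $g$ of $f$ in $\End(V_j)$ has $f$ as a direct summand, so $g(z_j)\neq0$. Thus $\rho_j(g)$ is non-zero in every fibre. For each $l>j$, the image of $f$ in $\End(V_l)$ has $\rho_j(g)$ as a direct summand, and is therefore full in $D_l$. So $I$ contains $D_l$ for all $l>j$, and $I=B$.
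\end{proof}

We also recover Corollary 6.4 of \cite{Pe1}.

\begin{corollary}
The algebra $B$ has no non-zero bounded trace, although none of the algebras $M_n(B)$ is stable.
\end{corollary}

\begin{proof}
The multiplier algebra of a non-zero stable C*-algebra contains a unital copy of $\mathcal{B}(\ell^2)$, whereas $\MM(M_n(B))=M_n(\MM(B))$ is finite.
\end{proof}

\begin{remark}
Neither $A$ nor $B$ has a non-zero bounded quasitrace, where, as in \cite{Pe1}, quasitraces are continuous and extend to $2\times2$ matrices. Indeed, quasitraces on unital exact C*-algebras are traces (\cite{Hp}), so a bounded quasitrace $\tau$ restricts to a trace on each $D_j$. The inequality $\tau(u_j)\leq\frac23\tau(u_{j+1})$ again shows that these restrictions vanish, and $\tau=0$ by continuity.
\end{remark}

\end{document}
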